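\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries Sharp Quadratic Bounds for Parabolic Singular Sets\\
and Homogenization with Arbitrary Time Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a parabolic form of Lin's conjectured quadratic bound for singular
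sets. If the coefficients are analytic in space and only measurable in time,
the singular set of a solution with doubling index $N$ has parabolic
$n$-dimensional Hausdorff measure at most $CN^2$. The exponent is optimal.
For Lipschitz coefficients that are $\eps$-periodic in space, arbitrary in
time, and have nondegenerate correctors, the same bound holds for coverings
at every resolution above $e^{CN}\eps$. In this setting we also prove a
codimension-two Minkowski estimate that is polynomial in $N$ at all scales
above $\eps$. Under additional regularity of the coefficients, we obtain
bounds at all scales, uniformly in $\eps$. The proofs use no monotonicity
formula. They integrate the defect in a Bernstein inequality for the vector
of spatial derivatives of the solution.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We consider real-valued solutions of
\begin{equation}\label{eq:hom}
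\partial_tu_\eps-\dv\bigl(A(x/\eps,t/\eps^2)\nabla u_\eps\bigr)=0,
\qquad 0<\eps\le1/10,
\end{equation}
and ask how large the singular set $S(u_\eps)=\{u_\eps=\nabla_xu_\eps=0\}$
can be in terms of the growth of $u_\eps$. Chen \cite{Chen} bounded this set
uniformly in $\eps$ for coefficients that are periodic and regular in both
space and time, with a constant obtained by compactness. We find the sharp
dependence on the growth above the microscopic scale, and we need neither
periodicity nor regularity in time to do so.

Our hypotheses on the measurable matrix $A=A(y,s)$ are the following.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item \textbf{Ellipticity.} $A$ is real and symmetric, and
$\Lambda^{-1}I\le A\le\Lambda I$.
\item \textbf{Spatial Lipschitz bound.} $|\nabla_yA|\le\Lambda$.
\item \textbf{Spatial periodicity.} $A(y+q,s)=A(y,s)$ for $q\in\Z^n$.
\end{enumerate}
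The corrector $\chi_j$ is the unique bounded solution on $\R^{n+1}$ of
\[
\partial_s\chi_j-\dv_y\bigl(A(e_j+\nabla_y\chi_j)\bigr)=0
\]
that is periodic with mean zero in $y$. Put
$\mathcal J=I+(\partial_{y_i}\chi_j)_{i,j}$. As in \cite{LS,Chen}, we assume
\begin{enumerate}[label=\textup{(A4)},leftmargin=3em]
\item \textbf{Nondegeneracy.} $|\mathcal J(y,s)\xi|\ge\Lambda^{-1}|\xi|$ for
all $y,s,\xi$.
\end{enumerate}
This holds, for example, when $\|\nabla_yA\|_\infty$ is small. Constants
depend only on $n$ and $\Lambda$, so $A$ may itself depend on $\eps$.
Subject to (A4), this allows every time scale $t/\eps^k$, as well as almost
periodic or random dependence on time.

Let $Q(\mathbf z,r)=B(x,r)\times(t-r^2,t+r^2)$ for $\mathbf z=(x,t)$. We
measure growth by the ratio used in \cite{Chen}:
\begin{equation}\label{eq:rough}
0<\int_{B_6\times(-36,t)}u^2\le\Theta_0\int_{B_{1/2}}u^2(x,t)\dd x
\qquad(|t|\le4).
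\end{equation}
We take $\Theta_0\ge3$ and call $N=\log\Theta_0$ the doubling index. Write
$E(u)=S(u)\cap Q(\mathbf0,1/2)$, and let $Q(E,r)$ be the parabolic
$r$-neighborhood of a set $E$. The parabolic Hausdorff measure is
$\mathcal H^n_P=\lim_{\delta\to0}\mathcal H^n_{P,\delta}$, where
$\mathcal H^n_{P,\delta}$ uses covers by sets of parabolic diameter at most
$\delta$. The exponent $p$ below depends only on $n$.

\begin{theorem}\label{thm:hom}
Assume \textup{(A1)--(A4)}. If $u_\eps$ solves \eqref{eq:hom} in
$Q(\mathbf0,6)$ and satisfies \eqref{eq:rough}, then
\begin{alignat}{2}
\mathcal H^n_{P,\delta}(E(u_\eps))&\le CN^2,
&\qquad&\Theta_0^C\eps\le\delta\le1,\label{eq:hom-H}\\
|Q(E(u_\eps),r)|&\le CN^pr^2,&&\eps\le r\le1.\label{eq:hom-M}
\end{alignat}
\end{theorem}

The same argument applies to a single equation, at all scales, when the
coefficients are analytic in space:
\begin{equation}\label{eq:analytic}
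|\partial_x^\alpha A(x,t)|\le\alpha!\,\Lambda^{|\alpha|+1}
\qquad(\alpha\in\mathbb N_0^n).
\end{equation}

\begin{theorem}\label{thm:analytic}
Assume \textup{(A1)} and \eqref{eq:analytic}. If
$\partial_tu=\dv(A(x,t)\nabla u)$ in $Q(\mathbf0,6)$ and $u$ satisfies
\eqref{eq:rough}, then
\[
\mathcal H^n_P(E(u))\le CN^2,\qquad |Q(E(u),r)|\le CN^pr^2\quad(0<r\le1).
\]
\end{theorem}

\begin{remark}
The exponent $2$ is optimal in both theorems for every $n\ge2$. The caloric
function
\[
u=e^{\sqrt2mx_1}\cos\bigl(mx_1+2\sqrt2m^2t\bigr)\sin(mx_2)
\]
satisfies \eqref{eq:rough} with $N\le Cm$. It is singular wherever both
trigonometric factors vanish. For large $m$, each time slice of this set
contains at least $cm^2$ planes of codimension two that meet $B_{1/4}$.
Hence $\mathcal H^n_P(E(u))\ge cm^2$.
\end{remark}

Combining Theorem~\ref{thm:hom} with an estimate on each period cell gives
bounds below the scale $\eps$.

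\begin{theorem}\label{thm:all}
Under the hypotheses of Theorem~\ref{thm:hom},
\[
\mathcal H^n_P(E(u_\eps))+\sup_{0<r\le1}r^{-2}|Q(E(u_\eps),r)|\le C_*
\]
in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A$ satisfies \eqref{eq:analytic}. Then $C_*=\Theta_0^C$.
\item $|A(y,s)-A(y,s')|\le\Lambda|s-s'|^{1/2}$. Then $C_*=C(\Theta_0)$.
\end{enumerate}
\end{theorem}

Part (ii) is the main estimate of \cite{Chen} without time periodicity.
We do not know whether $p$ can be taken equal to $2$, or whether the bound
$\Theta_0^C$ in (i) can be improved. The example in
\cite[Appendix~B]{Chen} shows that \eqref{eq:hom-M} can fail without (A4).

For elliptic equations, Lin \cite{Lin} conjectured that the singular set of a
solution of frequency $N$ has $(n-2)$-dimensional measure at most $CN^2$.
Han--Hardt--Lin \cite{HHL} proved a bound depending on $N$ for smooth
coefficients, and Naber--Valtorta \cite{NV} obtained $C^{N^2}$ for Lipschitz
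coefficients. For harmonic functions, Shen--Zhuge \cite{SZ} recently reached
$CN^2\log^2(N+2)$. Foster--Greilhuber--Jiang--Wang \cite{FGJW} then proved
the quadratic bound, also for analytic metrics.

Less is known for parabolic equations. Nodal sets on time slices were
estimated in \cite{Lin,HJ}. Hallgren--Koirala--Ma \cite{HKM} proved the first
measure estimates for the singular set, for coefficients that are Lipschitz
in the parabolic metric. Their constant is not explicit in general. For
caloric functions on the whole space with Gaussian frequency $N$ it is
$C^{N^4}$, and they remark that they do not expect this to be sharp. In
homogenization, uniform doubling and critical-set estimates begin with
Lin--Shen \cite{LS19,LS}, whose method \cite{Chen} extends. Explicit elliptic
doubling estimates are in \cite{KZZ,AKS2}. The singular-set arguments of
\cite{LS,HKM,Chen} all rest on an almost monotone frequency or doubling index
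and on homogeneous approximations. When the coefficients are only measurable
in time, blow-ups need not be parabolically homogeneous.

We start instead from an idea of \cite{FGJW}. For a real-analytic vector
function $W$, a Bernstein inequality bounds the speed of $W/|W|$ along a line
by the normal derivative $K$ of a harmonic extension of $\log|W|$. The
integral of $K^2$ nearly cancels against that of the squared tangential
derivative. In \cite{FGJW} these facts are applied to a regularization of the
gradient of a harmonic function. We add three ingredients. First, we keep a
remainder in the Bernstein inequality, which measures how far $W/|W|$ bends
away from a great circle. It detects singular points such as that of
$x_1^2+2t$, where the solution depends on one space variable. Second, we take
for $W$ all spatial derivatives up to order $CN$, weighted at a scale $r$.
The defect then counts cylinders of radius $r$, and it also controls the
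errors in an approximate equation. The time derivative enters only through
$\partial_t\log|W|$, which is integrated by parts. Third, we attach to
$u_\eps$ a profile that is holomorphic in $x$ and solves such an approximate
equation. Its construction uses lattice differences and their interpolation,
following \cite{MS,AKS1,BCG}.

Section~\ref{sec:defect} bounds the integral of the defect.
Section~\ref{sec:cover} bounds the defect from below and derives a covering
theorem. Theorems~\ref{thm:analytic}, \ref{thm:hom} and \ref{thm:all} are
proved in Sections~\ref{sec:analytic}, \ref{sec:profile} and
\ref{sec:micro}, respectively.

\subsection{Notation and standard estimates}

We write $Q^-(\mathbf z,r)=B(x,r)\times(t-r^2,t]$, and $\B(x,r)$, $\B_r$ for
balls in $\mathbb C^n$. The least number of cylinders $Q(\mathbf z,r)$ needed
to cover $E$ is $\cN(E,r)$, so that $|Q(E,r)|\le Cr^{n+2}\cN(E,r)$. The
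measure $\mathrm d\theta$ on $\mathbb S^{n-1}$ has mass one, and
$\langle\cdot\rangle$ is the mean over a spatial period cell. Increasing
$\Theta_0$, we assume throughout that $N$ is an integer that is large in terms
of $n,\Lambda$.

Under (A1)--(A2), a weak solution of $\partial_tv-\dv(A\nabla v)=h$ with
bounded $h$ lies locally in $W^{2,1}_q$ for all $q<\infty$ \cite{Kr}. In
particular $v$ and $\nabla v$ are continuous, and
\begin{equation}\label{eq:gradient}
\sup_{Q^-(\mathbf z,1/2)}(|v|+|\nabla v|)
\le C\|v\|_{L^2(Q^-(\mathbf z,1))}+C\|h\|_{L^\infty(Q^-(\mathbf z,1))}.
\end{equation}
We also use the Remez inequality for holomorphic functions \cite{Br}: if
$|g|\le M$ on $\B_8$ and $\sup_{\B_1}|g|\ge e^{-N}M$, then
\begin{equation}\label{eq:remez}
|\{x\in B_3:|g(x)|<e^{-\lambda}M\}|\le Ce^{-c\lambda/N}\qquad(\lambda>0).
\end{equation}

\section{Spatial jets and the Bernstein defect}\label{sec:defect}

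Put $d=30N$ and define the jet of $g$ at scale $r$ by
\[
J_rg=\bigl(r^{|\alpha|}\partial_x^\alpha g\bigr)_{|\alpha|\le d}.
\]
We use the Euclidean norm on such vectors. The shifts $T_i$ are given by
$(T_iw)_\alpha=w_{\alpha+e_i}$ for $|\alpha|<d$ and $(T_iw)_\alpha=0$ for
$|\alpha|=d$. They commute and have norm at most one.

\begin{lemma}\label{lem:jets}
Let $g$ be holomorphic on $\B_8$ with $|g|\le M$, and let $0<r\le N^{-2}$.
On $\B_7$,
\begin{equation}\label{eq:shift}
|J_rg|\le CM,\qquad
\bigl|r^{|\beta|}\partial^\beta J_rg-T^\beta J_rg\bigr|\le r^{10N}M
\quad(|\beta|\le d).
\end{equation}
If also $\sup_{\B_1}|g|\ge e^{-N}M$, then
\begin{equation}\label{eq:jet-lower}
|J_rg|\ge r^{7N}M\ \text{ on }B_3,\qquad
\int_{B_3}\log^2\frac{|J_rg|}{M}\dd x\le CN^2.
\end{equation}
\end{lemma}

\begin{proof}
For $|\alpha|\le2d$, Cauchy's estimate on $\B_7$ gives
\[
r^{|\alpha|}|\partial^\alpha g|\le(2\sqrt n\,dr)^{|\alpha|}M\le r^{2|\alpha|/5}M.
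\]
The difference in \eqref{eq:shift} consists of such terms with $|\alpha|>d$.
This proves \eqref{eq:shift}.

If $x\in B_3$, then $\B_1\subset\B(x,4)$ and $\B(x,5)\subset\B_8$. The
homogeneous Taylor term of degree $j$ at $x$ is at most $(4/5)^jM$ on
$\B(x,4)$. The terms with $j>6N$ therefore sum to at most $e^{-N}M/2$, and
\[
\tfrac12e^{-N}M\le e^{4n}\max_{|\alpha|\le6N}|\partial^\alpha g(x)|.
\]
This gives the pointwise lower bound. The integral bound follows from
$|g|\le|J_rg|\le CM$ and \eqref{eq:remez}.
\end{proof}

Until the end of Section~\ref{sec:cover}, $f$ is a function on
$\B_8\times(-1,1)$ that is holomorphic in $x$ and real for real $x$. Its
spatial derivatives are locally Lipschitz in $t$. We write
\[
W_r=J_rf,\qquad \varphi_r=\log|W_r|,\qquad \omega_r=W_r/|W_r|.
\]
Let $\cL=\partial_t-\dv(a\nabla)$, where $a(x,t)$ satisfies (A1) and
$\|a(\cdot,t)\|_{C^5}\le\Lambda$. We fix $0\le\sigma<N^{-2}$ and make two
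assumptions.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item There is a measurable $M(t)>0$ with $\sup M\le e^{N^2}\inf M$ and
\[
\sup_{\B_8}|f(\cdot,t)|\le M(t)\le e^N\sup_{\B_1}|f(\cdot,t)|.
\]
\item For $\sigma<r\le\rho\le N^{-2}$, almost everywhere in $B_2\times(-1,1)$,
\[
|\cL W_r|\le\Lambda\Bigl(\frac\sigma\rho+Nr\Bigr)\frac{|W_\rho|}{\rho^2}.
\]
\end{enumerate}
Lemma~\ref{lem:jets} and (H2) with $\rho=r$ give, for $\sigma<r\le N^{-2}$,
\begin{equation}\label{eq:lip}
\sum_{l=1}^3r^l|\nabla^lW_r|+r^2|\partial_tW_r|\le C|W_r|
\qquad\text{in }B_2\times(-1,1).
\end{equation}
Thus $\varphi_r$ and $\omega_r$ have Lipschitz constants $C/r$ in $x$ and
$C/r^2$ in $t$, with $C$ independent of $N$.

The next lemma is a one-dimensional version of the argument of \cite{FGJW},
with a remainder term.

\begin{lemma}\label{lem:line}
Let $W$ be a holomorphic vector function near $\{|\zeta|\le2\}\subset\mathbb C$
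with $|W|\le1/2$. Suppose that $W$ is real and nonzero on $[-2,2]$, and put
$\varphi=\log|W|$, $\omega=W/|W|$ there. For $|s|<1$ and a subspace $\Pi$, set
\[
\Gamma(s,\Pi)=\int_{-1/2}^{1/2}\dist(\omega(s+h),\Pi)^2\,\frac{\mathrm dh}{h^2}.
\]
There is a continuous function $K$ on $(-1,1)$ such that
\begin{align}
K(s)&\ge c\,\Gamma\bigl(s,\R\omega(s)\bigr),\label{eq:K1}\\
K(s)&\ge|\omega'(s)|
+c\,\Gamma\bigl(s,\operatorname{span}\{\omega(s),\omega'(s)\}\bigr),\label{eq:K2}\\
\Bigl|\int\psi\,(K^2-\varphi'^2)\dd s\Bigr|
&\le C\|\psi\|_{C^5}\int_{-2}^2\varphi^2\dd s
\qquad\bigl(\psi\in C_c^5(-1,1)\bigr).\label{eq:rellich}
\end{align}
The constants are absolute.
\end{lemma}

\begin{proof}
Let $v(s+iy)$ be harmonic in the upper half of the disc, equal to $\varphi$ on
the diameter and to zero on the arc. Set $K=\partial_yv|_{y=0}$.

Fix $s_0\in(-1,1)$. Let $\tau=0$, or let $\tau=\omega'(s_0)/|\omega'(s_0)|$
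when this is defined. Put $\Pi=\operatorname{span}\{\omega(s_0),\tau\}$ and
$g=W\cdot(\omega(s_0)-i\tau)$, with the bilinear product. Then $\log|g|\le0$
on the arc, while on the diameter
\[
\log|g|=\varphi+\tfrac12\log\bigl(1-\dist(\omega,\Pi)^2\bigr)
\le\varphi-\tfrac12\dist(\omega,\Pi)^2.
\]
Hence the superharmonic function $v-\log|g|$ dominates the Poisson integral of
$\frac12\dist(\omega,\Pi)^2$ over the diameter, and it vanishes at $s_0$. For
small $y$ and $|s-s_0|\le1/2$, the Poisson kernel of the half-disc at $s_0+iy$
is at least $cy/|s_0+iy-s|^2$. Dividing by $y$ and using Fatou's lemma gives
\[
K(s_0)-\partial_y\log|g|(s_0)\ge c\,\Gamma(s_0,\Pi).
\]
At $s_0$ we have $g'/g=\varphi'-i\,\omega'\cdot\tau$, so
$\partial_y\log|g|=\omega'\cdot\tau$. This proves \eqref{eq:K1} and
\eqref{eq:K2}.

The function $G=\partial_sv-i\partial_yv$ is holomorphic, and
$\operatorname{Re}G^2=\varphi'^2-K^2$ on $(-1,1)$. Interior estimates give
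$|G|\le Cy^{-2}\|\varphi\|_{L^1(-2,2)}$ for $|s|\le1$, $0<y\le1/2$. Let
$\widetilde\psi$ be $\sum_{j\le4}\psi^{(j)}(s)(iy)^j/j!$ times a cutoff in $y$
that equals one near zero and is supported in $|y|<1/2$. Then
$|\bar\partial\widetilde\psi|\le Cy^4\|\psi\|_{C^5}$. By Stokes' theorem,
\[
\Bigl|\int\psi\,G^2\dd s\Bigr|
\le2\iint_{y>0}|\bar\partial\widetilde\psi|\,|G|^2
\le C\|\psi\|_{C^5}\|\varphi\|_{L^1(-2,2)}^2.\qedhere
\]
\end{proof}

Fix $t$ and $\theta\in\mathbb S^{n-1}$. For $x_0\in B_1\cap\theta^\perp$, apply
Lemma~\ref{lem:line} to $\zeta\mapsto W_r(x_0+\zeta\theta,t)/(CM(t))$. This
defines functions $K_\theta$ and $\Gamma_\theta$ on $Q(\mathbf0,1)$. The
\emph{defect} at scale $r$ is
\[
P_r=\int_{\mathbb S^{n-1}}\bigl(K_\theta^2-|\partial_\theta\omega_r|^2\bigr)\dd\theta.
\]
By \eqref{eq:K2}, its integrand is at least
$(K_\theta-|\partial_\theta\omega_r|)^2$. Fix $\psi=\psi_0^4$, where
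$\psi_0\in C_c^\infty(Q(\mathbf0,1))$, $0\le\psi_0\le1$, and $\psi_0=1$ on
$Q(\mathbf0,3/4)$.

\begin{proposition}\label{prop:defect}
For $\sigma<r\le N^{-2}$,
\[
\iint\psi P_r\le CN^2+C\iint\psi\,\frac{|\cL W_r|}{|W_r|}.
\]
\end{proposition}

\begin{proof}
We omit the index $r$. Computing the covariance of a Gaussian in polar
coordinates gives
\[
a=\int_{\mathbb S^{n-1}}w_\theta\,\theta\otimes\theta\dd\theta,\qquad
w_\theta=n(\det a)^{-1/2}(\theta\cdot a^{-1}\theta)^{-(n+2)/2}.
\]
Here $w_\theta\ge c$, and $w_\theta$ is bounded in $C^5$ as a function of $x$.
Apply \eqref{eq:rellich} with test function $\psi w_\theta$, integrate over
$x_0,\theta,t$, and use \eqref{eq:jet-lower}. We obtain
\[
c\iint\psi P\le CN^2+\iint\psi\,
\bigl(a^{ij}\partial_i\varphi\,\partial_j\varphi
-a^{ij}\partial_i\omega\cdot\partial_j\omega\bigr).
\]
Since $W=e^\varphi\omega$ and $|\omega|=1$, the expression in parentheses
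equals $\cL\varphi-\omega\cdot\cL W/|W|$. Finally,
\[
\iint\psi\,\cL\varphi
=-\iint(\varphi-\log\inf M)\bigl(\partial_t\psi+\dv(a\nabla\psi)\bigr).
\]
This is $O(N^2)$ by \eqref{eq:jet-lower} and (H1).
\end{proof}

\section{Lower bounds for the defect and covering}\label{sec:cover}

Let $W_r^{(k)}$ be the part of $W_r$ with $|\alpha|=k$, and define
$W_r^{\le1}$ and $W_r^{\ge2}$ in the same way. Put
$b_r=|W_r^{\le1}|/|W_r^{\ge2}|\in[0,\infty]$. At each point, $rb_r$ is
nonincreasing in $r$. With $\eta=N^{-5}$, set
\[
\cI_r=\{b_r\le\eta\},\qquad
\Sigma=\{\mathbf z\in Q(\mathbf0,1/2):rb_r(\mathbf z)\le\sigma
\text{ for all }r>\sigma\}.
\]
The set $\Sigma$ contains the singular points of $f$ in $Q(\mathbf0,1/2)$.
We first bound the defect from below on all of $\cI_r$, with a polynomial loss.

\begin{lemma}\label{lem:crude}
If $\sigma<r\le N^{-6}$, then $P_r\ge cN^{-2n-6}r^{-2}$ on
$\cI_r\cap Q(\mathbf0,1)$.
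\end{lemma}

\begin{proof}
Fix $(x,t)$ in this set and suppress $t$. Let $\omega^0=f/|W_r|$ be the entry
of $\omega_r$ with $\alpha=0$. Let $\pi$ be the Taylor polynomial of $f$ at $x$
of degree $d$. Choose $x_1$ maximizing $|\pi|$ on the cube centered at $x$ with
half-side $\ell=C_0d^2r$. Markov's inequality gives
$r^{|\alpha|}|\partial^\alpha\pi(x_1)|\le C_0^{-|\alpha|}|\pi(x_1)|$. For large
$C_0=C_0(n)$ it follows that $|J_r\pi(x_1)|\le\frac98|\pi(x_1)|$.

The cube lies in $B(x,\sqrt r)$, and $|f-\pi|\le r^{d/2}M$ on
$\B(x,2\sqrt r)$. By Cauchy's estimate, $|J_r(f-\pi)(x_1)|\le Cr^{15N}M$. In
view of \eqref{eq:jet-lower}, this implies $|\omega^0(x_1)|\ge3/4$. By
\eqref{eq:lip}, $|\omega^0|\ge1/2$ on $B(x_1,cr)$.

For a set of directions $\theta$ of measure at least
$c(r/\ell)^{n-1}\ge cN^{2-2n}$, the line $x+\R\theta$ meets this ball in a
segment of length at least $cr$. For these $\theta$,
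\begin{equation}\label{eq:Gamma-lower}
\Gamma_\theta(x,\Pi)\ge cr\ell^{-2}\ge cN^{-4}r^{-1}
\end{equation}
whenever all unit vectors of $\Pi$ have zeroth entry of size at most $1/4$.
This applies to $\Pi=\R\omega_r(x)$, so $K_\theta\ge cN^{-4}r^{-1}$ by
\eqref{eq:K1}.

We claim that $K_\theta-|\partial_\theta\omega_r|\ge cN^{-4}r^{-1}$ at $x$.
This is clear if $|\partial_\theta\omega_r|\le K_\theta/2$. Otherwise
$|\partial_\theta\omega_r|\ge cN^{-4}r^{-1}$, whereas
$|\partial_\theta\omega^0|\le C\eta/r$. The unit vectors of
$\operatorname{span}\{\omega_r,\partial_\theta\omega_r\}$ then have zeroth
entry $O(1/N)$, and the claim follows from \eqref{eq:Gamma-lower} and
\eqref{eq:K2}. Squaring and integrating in $\theta$ proves the lemma.
\end{proof}

There is no loss at scales where one degree dominates. Let $\nu(\mathbf z,r)$
be the largest $k$ that maximizes $|W_r^{(k)}(\mathbf z)|$. This is the central
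index of Wiman--Valiron theory. It takes values in $\{0,\dots,d\}$ and is
nondecreasing in $r$.

\begin{lemma}\label{lem:sharp}
There is a power $L=L(n,\Lambda)$ of two with the following property. Let
$\mathbf z\in Q(\mathbf0,1/2)$ and $\sigma<r\le N^{-6}$. If
$\nu(\mathbf z,r/L)=\nu(\mathbf z,Lr)\ge2$, then $P_r\ge cr^{-2}$ on
$Q(\mathbf z,r/L)$.
\end{lemma}

\begin{proof}
Let $m$ be the common index, and let $w$ be the unit vector in the direction
of $W_r^{(m)}(\mathbf z)$. At $\mathbf z$ we have
$|W_r^{(k)}|\le L^{-|k-m|}|W_r^{(m)}|$. By \eqref{eq:lip},
$|\omega_r-w|\le C/L$ on $Q(\mathbf z,r/L)$. With
$T_\theta=\sum_i\theta_iT_i$, Lemma~\ref{lem:jets} gives on this cylinder
\[
\frac{r^l\partial_\theta^lW_r}{|W_r|}=T_\theta^lw+O(1/L),\qquad l=0,1,2.
\]
Since $m\ge2$, we have $\sum_{i,j}|T_iT_jw|^2\ge1$. The map
$\theta\mapsto T_\theta^2w$ is quadratic with bounded coefficients. Hence
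$|T_\theta^2w|\ge c$, and so also $|T_\theta w|\ge c$, on a set of directions
of measure at least $c=c(n)$.

The vectors $w,T_\theta w,T_\theta^2w$ are orthogonal because they have
different degrees. For these directions and large $L$, we conclude that
\[
\dist(r^2\partial_\theta^2W_r,\Pi)\ge c|W_r|,\qquad
\Pi=\operatorname{span}\{W_r,\partial_\theta W_r\}
=\operatorname{span}\{\omega_r,\partial_\theta\omega_r\},
\]
at every point $(x,t)$ of the cylinder. Taylor's formula and \eqref{eq:lip}
give $\dist(\omega_r(x+h\theta,t),\Pi)\ge ch^2/r^2$ for $|h|\le cr$. Thus
$\Gamma_\theta\ge c/r$, and \eqref{eq:K2} completes the proof.
\end{proof}

We can now absorb the error in Proposition~\ref{prop:defect}. A scale is called
\emph{dyadic} if it has the form $2^jN^{-6}$ with $j\in\Z$. For $\rho>N^{-6}$,
we redefine $\cI_\rho$ to be the whole domain. Put
\[
\mu(\rho)=\rho^{-2}\iint_{\cI_\rho}\psi,\qquad q=2n+17.
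\]

\begin{proposition}\label{prop:absorb}
For dyadic $r$,
\begin{alignat}{2}
\mu(r)&\le N^{4q+5},&\qquad&r\ge N^q\sigma,\label{eq:mu}\\
\iint\psi P_r&\le CN^2,&&N^{10q}\sigma\le r\le N^{-10q}.\label{eq:mass}
\end{alignat}
\end{proposition}

\begin{proof}
Let $\sigma<r\le N^{-6}$ be dyadic. The domain is the union of $\cI_r$ and the
sets $\cI_{2\rho}\setminus\cI_\rho$, where $r\le\rho\le N^{-6}$ is dyadic.

Fix such a $\rho$ and a time $t$. Partition $\R^n$ into cubes of side
$c_0\eta\rho$, with $c_0$ small. Let $Y$ be a cube containing a point
$x\in B_1$ with $(x,t)\in\cI_{2\rho}\setminus\cI_\rho$, and put
$\lambda=|W_\rho(x,t)|$. By \eqref{eq:lip}, $|W_\rho|\le2\lambda$ on $Y$, and
one fixed entry of $(f,\rho\nabla f)$ has size at least $c\eta\lambda$
throughout $Y$. If this entry is $f$, then $|W_r|\ge c\eta\lambda$ on $Y$. If
it is $\rho\partial_if$, then $f$ is monotone on each segment of $Y$ parallel
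to $e_i$. On that segment,
\[
|W_r|\ge c(|f|+r|\partial_if|)\ge c\eta\lambda\,\frac{|x_i-s_0|+r}{\rho}
\]
for some $s_0$. In both cases,
\[
\frac1{|Y|}\int_Y\frac{|W_\rho|}{|W_r|}\dd x\le C\eta^{-2}\log\frac{2\rho}r.
\]
Moreover $Y\times\{t\}\subset\cI_{8\rho}$. This is trivial if $8\rho>N^{-6}$.
Otherwise $b_{2\rho}\le2\eta$ on $Y$ by \eqref{eq:lip}, and
$b_{8\rho}\le b_{2\rho}/4$. We also have $\sup_Y\psi\le C\inf_Y\psi+C\rho^4$.
Sum over $Y$, integrate in $t$ and use (H2) to get
\[
\iint_{\cI_{2\rho}\setminus\cI_\rho}\psi\,\frac{|\cL W_r|}{|W_r|}
\le CN^{10}\Bigl(\frac\sigma\rho+Nr\Bigr)\log\frac{2\rho}r\,\bigl(1+\mu(8\rho)\bigr).
\]
The integral over $\cI_r$ is at most $C(\sigma/r+Nr)\mu(r)$. Summing in $\rho$
and applying Proposition~\ref{prop:defect} and Lemma~\ref{lem:crude} yields
\begin{equation}\label{eq:bootstrap}
cN^{-2n-6}\mu(r)\le\iint\psi P_r
\le CN^2+CN^{10}\Bigl(\frac\sigma r+N\sqrt r\Bigr)
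\Bigl(1+\sup_{\rho\ge r}\mu(\rho)\Bigr),
\end{equation}
where the supremum is over dyadic scales.

Estimate \eqref{eq:mu} is trivial for $r\ge N^{-2q-2}$. For
$N^q\sigma\le r\le N^{-2q-2}$, \eqref{eq:bootstrap} gives
$\mu(r)\le CN^{2n+8}+\frac12\sup_{\rho\ge r}\mu(\rho)$. So \eqref{eq:mu}
follows by induction over decreasing scales. Substituting it into
\eqref{eq:bootstrap} proves \eqref{eq:mass}.
\end{proof}

\begin{theorem}\label{thm:cover}
Under \textup{(H1)--(H2)},
\[
\cN(\Sigma,r)\le N^pr^{-n}\quad(\sigma<r\le1),\qquad
\mathcal H^n_{P,\delta}(\Sigma)\le CN^2\quad(e^{CN}\sigma<\delta\le1).
\]
\end{theorem}

\begin{proof}
Let $r$ be dyadic with $N^q\sigma\le r\le N^{-6}$. If $\mathbf z\in\Sigma$,
then $b_r(\mathbf z)\le\eta/2$, so $Q(\mathbf z,c\eta r)\subset\cI_r$ by
\eqref{eq:lip}. Apply this to a maximal $r$-separated subset of $\Sigma$. By
\eqref{eq:mu},
\[
\cN(\Sigma,r)\le C\eta^{-n-2}N^{4q+5}r^{-n}.
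\]
The remaining scales follow by subdividing cylinders or from the trivial
bound $Cr^{-n-2}$, at the cost of a power of $N$.

For the second estimate, take $L$ from Lemma~\ref{lem:sharp} and put
$k=2d\log_2L$. Let $G_r$ be the set of $\mathbf z\in\Sigma$ with
$\nu(\mathbf z,r/L)=\nu(\mathbf z,Lr)$. Since $\nu(\mathbf z,\cdot)$ is
monotone with at most $d$ jumps, each $\mathbf z\in\Sigma$ belongs to $G_r$
for all but at most $k$ dyadic scales.

Because $k\le CN$ and $\delta>e^{CN}\sigma$, there are $2k$ dyadic scales in
the interval $[N^{10q}\sigma,N^{-10q}\delta]$. Fix them. At each of these
scales, $\nu(\cdot,r)\ge2$ on $\Sigma$. Lemma~\ref{lem:sharp} and
\eqref{eq:mass} therefore give
\[
\cN(G_r,r)\le CN^2r^{-n}.
\]
Take nested grids of parabolic boxes, with spatial side $r$ and time length
$r^2$. At each of the $2k$ scales, select the boxes that meet $G_r$. The sum
of $r^n$ over all selected boxes is at most $CkN^2$. Every point of $\Sigma$
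lies in at least $k$ of them.

Define the rank of a selected box to be the number of selected boxes that
contain it, including itself. For each $i\le k$, the boxes of rank $i$ cover
$\Sigma$. One of these $k$ disjoint families satisfies $\sum r^n\le CN^2$,
and its boxes have diameter at most $\delta$.
\end{proof}

\section{Spatially analytic coefficients}\label{sec:analytic}

Hypothesis (H1) limits the growth of the solution in time. This limit follows
from \eqref{eq:rough} and ellipticity alone. For a solution in
$Q(\mathbf0,6)$, put $F(t)=\int_{B_6\times(-36,t)}u^2$. Local boundedness gives
\begin{equation}\label{eq:bounded}
\sup_{B_5\times(-25,t]}|u|\le CF(t)^{1/2}\qquad(|t|\le4).
\end{equation}

\begin{lemma}\label{lem:time}
Let $\partial_tu=\dv(A\nabla u)$ in $Q(\mathbf0,6)$ under \textup{(A1)}, and
assume \eqref{eq:rough}. Then $F(4)\le e^{CN^2}F(-4)$.
\end{lemma}

\begin{proof}
Let $w=\vartheta e^{-N(|x|-1)_+}$, where $\vartheta\in C_c^\infty(B_5)$ equals
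one on $B_4$. The energy identity gives
\[
\frac{\mathrm d}{\mathrm dt}\int w^2u^2\le C\int|\nabla w|^2u^2
\le CN^2\int w^2u^2+Ce^{-6N}\int_{B_6}u^2.
\]
Let $-4\le t<t+h\le4$ with $h\le c/N$. By \eqref{eq:rough}, Gronwall's
inequality and \eqref{eq:bounded},
\[
e^{-N}F(t+h)\le\int_{B_1}u^2(x,t+h)\dd x\le Ce^N\bigl(F(t)+e^{-6N}F(t+h)\bigr).
\]
Thus $F(t+h)\le Ce^{2N}F(t)$. Iterating $CN$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Differentiate the equation in $x$ and iterate the energy inequality on $j$
nested cylinders. This is the usual proof of spatial analyticity, and it
involves no time derivative of $A$. It gives
\[
|\nabla^ju(x,t)|\le C^{j+1}j!\,F(t)^{1/2}\qquad(x\in B_3,\ |t|\le4).
\]
Hence, for a small constant $\varrho$, the function $u(\cdot,t)$ extends
holomorphically to the complex $8\varrho$-neighborhood of $B_3$, where it is
bounded by $M(t)=CF(t)^{1/2}$. By \eqref{eq:rough} and Hadamard's inequality
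along a bounded chain of complex balls,
\[
\sup_{\B(x_0,\varrho)}|u(\cdot,t)|\ge e^{-CN}M(t)\qquad(x_0\in B_1).
\]
Fix $(x_0,t_0)\in Q(\mathbf0,1)$ and put
$f(x,t)=u(x_0+\varrho x,t_0+\varrho^2t)$. Together with Lemma~\ref{lem:time},
these bounds give (H1), after $N$ is replaced by a constant multiple.

Let $a$ be the rescaled coefficient matrix. Then
\[
\cL\partial^\alpha f=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
\dv\bigl(\partial^\beta a\,\nabla\partial^{\alpha-\beta}f\bigr),
\]
and $\binom\alpha\beta(|\partial^\beta a|+|\nabla\partial^\beta a|)
\le C(Cd)^{|\beta|}$ for $|\alpha|\le d$. For $r\le\rho\le N^{-2}$, it follows
that
\[
|\cL W_r|\le CNr\bigl(|\nabla^2W_r|+|\nabla W_r|\bigr)
\le CNr\bigl(|\nabla^2W_\rho|+|\nabla W_\rho|\bigr)\le CNr\rho^{-2}|W_\rho|.
\]
The last step uses Lemma~\ref{lem:jets}. This is (H2) with $\sigma=0$. Apply
Theorem~\ref{thm:cover} on a bounded number of cylinders that cover
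$Q(\mathbf0,1/2)$, and let $\delta\to0$.
\end{proof}

\section{The holomorphic profile of an oscillating solution}\label{sec:profile}

Assume (A1)--(A3) and \eqref{eq:rough}. Put $R=1/\eps$ and
$u(y,t)=u_\eps(\eps y,\eps^2t)$, so that $\partial_tu=\dv(A\nabla u)$ in
$Q(\mathbf0,6R)$. For $|t|\le4R^2$, let $M(t)=CF(\eps^2t)^{1/2}$, where $F$ is
formed from $u_\eps$ and $C$ is the constant in \eqref{eq:bounded}. Then
\begin{equation}\label{eq:M}
\sup_{B_{5R}\times(-25R^2,t]}|u|\le M(t)\le e^N\sup_{B_{R/2}}|u(\cdot,t)|.
\end{equation}

\subsection{Interpolation of lattice translates}

The differences $\Delta_iu=u(\cdot+e_i,\cdot)-u$ are again solutions, and their
$L^2$ norms are bounded by that of $\nabla u$ on a slightly larger set. Apply
Caccioppoli's inequality $|\alpha|$ times, with steps of size $cR/|\alpha|$,
and then local boundedness. As in \cite{AKS1}, this gives
\begin{equation}\label{eq:differences}
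\sup_{B_{4R}\times(-16R^2,t]}|\Delta^\alpha u|
\le\Bigl(\frac{C_0|\alpha|}R\Bigr)^{|\alpha|}M(t),\qquad|\alpha|\le cR.
\end{equation}
Let $\varrho=c_0R$ with $c_0$ small, and let $k=\lfloor\varrho\rfloor$. Define
the Newton polynomial
\[
V(\zeta;y,t)=\sum_{|\alpha|<k}\binom\zeta\alpha\Delta^\alpha u(y,t),
\qquad\zeta\in\mathbb C^n.
\]
For each $\zeta$ it solves the equation in $(y,t)$, and $V(0;y,t)=u(y,t)$.

\begin{lemma}\label{lem:newton}
Let $R\ge CN$ and $|t_0|\le4R^2$. For $|\zeta|\le10\varrho$, $|y|\le3R$,
$-9R^2\le t\le t_0$, and $\xi\in\Z^n$ with $|\xi|\le10\varrho$,
\begin{gather}
|V|+|\nabla_yV|\le CM(t_0),\label{eq:V-bound}\\
V(\zeta+\xi;y,t)-V(\zeta;y+\xi,t)=O(e^{-cR}M(t_0)).\label{eq:V-shift}
\end{gather}
The $y$-gradient of the difference in \eqref{eq:V-shift} obeys the same bound.
For $x_0\in\Z^n\cap B_{2R}$,
\begin{equation}\label{eq:V-lower}
m(x_0):=\sup_{|\zeta|\le\varrho/4}\ \sup_{y\in x_0+[0,1]^n}|V(\zeta;y,t_0)|
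\ge e^{-C_1N}M(t_0).
\end{equation}
\end{lemma}

\begin{proof}
Write $M=M(t_0)$. Comparison with the coefficients of
$(1-s)^{-\sum_i|\zeta_i|}$ gives
$\sum_{|\alpha|=j}|\binom\zeta\alpha|\le(\sqrt n|\zeta|+j)^j/j!$. By
\eqref{eq:differences}, the terms of order $j$ in $V$ sum to at most
\begin{equation}\label{eq:term}
\bigl(eC_0(\sqrt n|\zeta|+j)/R\bigr)^jM.
\end{equation}
For small $c_0$, this is at most $e^{-2j}M$ when $|\zeta|\le20\varrho$ and
$j\le k$. Pascal's rule gives
\[
V(\zeta;y+e_i,t)-V(\zeta+e_i;y,t)
=\sum_{|\alpha|=k-1}\binom\zeta\alpha\Delta_i\Delta^\alpha u(y,t)=O(e^{-k}M).
\]
Summing along a lattice path proves \eqref{eq:V-shift}. The gradient bounds
follow from \eqref{eq:gradient}.

If $|x_0-x_0'|\le\varrho/4$, then \eqref{eq:V-shift} and Hadamard's inequality
with radii $\varrho/4,\varrho/2,\varrho$ give
\[
m(x_0')\le C(m(x_0)M)^{1/2}+Ce^{-cR}M.
\]
By \eqref{eq:M}, $m\ge e^{-N}M$ at some lattice point of $B_R$. A chain of
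bounded length now gives \eqref{eq:V-lower}, since $R\ge CN$.
\end{proof}

\subsection{The approximate equation}

From now on, jets have order $d=30N'$, where $N'$ is a sufficiently large
constant multiple of $N$.

\begin{proposition}\label{prop:profile}
Assume \textup{(A1)--(A4)} and $R\ge N^3$. Let $\mathbf z_0=(x_0,\bar t)$ with
$x_0\in\Z^n\cap B_{2R}$ and $|\bar t|\le R^2$. There are a constant $\rho_1$
and a function $f$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The rescaled function $f(x_0+\varrho x,\bar t+\varrho^2t)$ satisfies
\textup{(H1)--(H2)} with $N'$ in place of $N$, a constant $C$ in place of
$\Lambda$, and $\sigma=\rho_1/\varrho$.
\item This rescaling maps $S(u)\cap Q(\mathbf z_0,\varrho/2)$ into $\Sigma$.
\item For $(x,t)\in Q(\mathbf z_0,\varrho)$,
\[
|u(x,t)|\le C|J_{2\rho_1}f(x,t)|\le C|J_{2\rho_1}V(0;x,t)|,
\]
where the last jet is taken in $\zeta$.
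\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t_0$ with $|t_0-\bar t|<\varrho^2$ and write $M=M(t_0)$. We call a term
\emph{negligible} if it is $O(e^{-cR}M)$. The functions defined below do not
depend on $t_0$.

\emph{Step 1. A periodic lift.}
Put $\mathcal D=\nabla_x+\nabla_y$ and $H(x,y,t)=V(x-y;y,t)$. Since
$\mathcal D$ annihilates functions of $x-y$,
\[
\partial_tH=\mathcal D\cdot\bigl(A(y,t)\mathcal DH\bigr),\qquad
H(y,y,t)=u(y,t),\qquad\mathcal DH(y,y,t)=\nabla u(y,t).
\]
Choose $\phi\in C_c^\infty(x_0+(-1,1)^n)$ whose lattice translates sum to one,
and set
\[
U(x,y,t)=\sum_{\xi\in\Z^n}\phi(y+\xi)H(x,y+\xi,t),\qquad x\in\B(x_0,9\varrho).
\]
This function is holomorphic in $x$ and periodic in $y$, and
$|U|+|\nabla_yU|\le CM$ for $-9R^2\le t\le t_0$. By \eqref{eq:V-shift},
$U-H$ and $\mathcal D(U-H)$ are negligible for $y\in B(x_0,3\varrho)$. The
translates of any derivative of $\phi$ sum to zero. Hence, again by
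\eqref{eq:V-shift} and up to a negligible term,
\begin{equation}\label{eq:lift}
\partial_tU-\dv_y(A\nabla_yU)
=\dv_y(A\nabla_xU)+\nabla_x\cdot(A\nabla_yU)+A:\nabla_x^2U.
\end{equation}
By Cauchy's estimate, the $x$-jets of these errors are negligible as well.

\emph{Step 2. The expansion.}
Fix $x\in\B(x_0,7\varrho)$ and $1\le\rho\le\varrho/N'^2$, and put
$r=\rho/\varrho$. For a small constant $\gamma>0$, define
\[
\|v\|=\operatorname*{ess\,sup}_{t_0-R\le t\le t_0,\ y\in\R^n}
e^{-\gamma(t_0-t)}|J_\rho v(x,y,t)|,\qquad
\mathcal M=\|U\|+\|\nabla_yU\|+r^{10N'}M.
\]
Write $v=\cO_j$ if $\|\nabla_x^lv\|\le C_l\rho^{-j-l}\mathcal M$ for each fixed
$l\ge0$. Only boundedly many values of $l$ are used. Negligible terms are
$\cO_3$, because $R\ge N^3$. By \eqref{eq:shift}, $U$ and $\nabla_yU$ are
$\cO_0$.

Suppose that $v$ is periodic in $y$ and $\partial_tv-\dv_y(A\nabla_yv)=h$.
Exponential $L^2$ decay on the torus and \eqref{eq:gradient} give
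\begin{equation}\label{eq:cell}
\|v-\langle v\rangle\|+\|\nabla_yv\|\le C\|h\|,
\end{equation}
up to a contribution from the initial time. That contribution carries the
factor $e^{-\gamma R}$ and is negligible in the applications below.

Let $g=\langle U\rangle$. By (A2), the right side of \eqref{eq:lift} is
$\cO_1$. Thus $U-g$ and $\nabla_yU$ are $\cO_1$. Averaging \eqref{eq:lift} in
$y$ then gives
\begin{equation}\label{eq:g}
\partial_tg=\nabla_x\cdot\langle A\mathcal DU\rangle+\cO_3=\cO_2.
\end{equation}
The functions $\chi$ and $\nabla_y\chi$ are bounded. Set
$Z=U-g-\chi\cdot\nabla g$. By the corrector equation,
\begin{align*}
\partial_tZ-\dv_y(A\nabla_yZ)
={}&\dv_y\bigl(A\nabla_x(U-g)\bigr)+\nabla_x\cdot(A\nabla_yU)+A:\nabla_x^2U\\
&-\partial_tg-\chi\cdot\nabla\partial_tg+\cO_3.
\end{align*}
The right side is $\cO_2$, so $Z$ and $\nabla_yZ$ are $\cO_2$ by
\eqref{eq:cell}. Therefore
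\begin{equation}\label{eq:expansion}
U=g+\chi\cdot\nabla g+\cO_2,\qquad
\mathcal DU=\mathcal J\nabla g+\cO_2,\qquad
\partial_tg=\langle A\mathcal J\rangle:\nabla^2g+\cO_3.
\end{equation}

The matrix $\langle A\mathcal J\rangle(t)$ need not be elliptic at each time,
so we correct $g$. Put
\[
a(t)=\langle\mathcal J^TA\mathcal J\rangle,\qquad
\mathsf B(t)=\tfrac12\langle\chi\otimes\chi\rangle,\qquad
f=g-\mathsf B:\nabla^2g.
\]
Since $\langle\mathcal J\rangle=I$, we have $\Lambda^{-1}I\le a\le CI$. Testing
the corrector equation with $\chi$ shows that the symmetric part of
$\langle A\mathcal J\rangle$ is $a+\partial_t\mathsf B$. Hence $f=g+\cO_2$, and
\eqref{eq:g}--\eqref{eq:expansion} give
\begin{equation}\label{eq:f}
\partial_tf-a(t):\nabla^2f=\cO_3.
\end{equation}

\emph{Step 3. Control by the final time slice.}
Integration in time gives $\|g\|\le|J_\rho g(x,t_0)|+\gamma^{-1}\|\partial_tg\|$.
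By Step 2,
\[
\mathcal M\le|J_\rho f(x,t_0)|+C\rho^{-1}\mathcal M+r^{10N'}M.
\]
For $\rho\ge\rho_1$, with $\rho_1$ large, we obtain
\begin{equation}\label{eq:final-slice}
\mathcal M\le2|J_\rho f(x,t_0)|+2r^{10N'}M.
\end{equation}
By \eqref{eq:V-lower}, there is $x\in\B(x_0,\varrho/2)$ for which
$\mathcal M\ge\frac12e^{-C_1N}M$. Cauchy's estimate and \eqref{eq:final-slice}
give
\[
\sup_{\B(x_0,\varrho)}|f(\cdot,t_0)|\ge ce^{-C_1N}M.
\]
Also $|f(\cdot,t_0)|\le CM$ on $\B(x_0,8\varrho)$. With Lemma~\ref{lem:time},
this proves (H1).

For real $x\in B(x_0,3\varrho)$, \eqref{eq:jet-lower} now turns
\eqref{eq:final-slice} into $\mathcal M\le C|J_\rho f(x,t_0)|$. Since $t_0$ is
arbitrary and $J_\rho f$ is continuous, \eqref{eq:f} yields
\[
|J_{\rho'}(\partial_tf-a:\nabla^2f)|\le|J_\rho(\partial_tf-a:\nabla^2f)|
\le C\rho^{-3}|J_\rho f|\qquad(\rho'\le\rho)
\]
almost everywhere. The matrix $a$ does not depend on $x$, so this is (H2)
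after rescaling. This proves (i).

\emph{Step 4. Comparison with $u$.}
Evaluate \eqref{eq:expansion} at $y=x$ and use Step 1. For $\rho\ge\rho_1$,
\[
|u-f-\chi\cdot\nabla f|+|\nabla u-\mathcal J\nabla f|\le C\rho^{-2}|J_\rho f|,
\qquad
|J_\rho V(0;x,t)-J_\rho f|\le C\rho^{-1}|J_\rho f|.
\]
For large $\rho_1$, this gives (iii). At a singular point of $u$, (A4) gives
$|f|+\rho_1|\nabla f|\le C\rho_1^{-1}|J_{\rho_1}f|$. For large $\rho_1$, the
rescaled function therefore has $b_\sigma\le1$ at that point. Since $rb_r$ is
nonincreasing, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
If $R<N^3$, then \eqref{eq:hom-M} is trivial for $p\ge6$, and the range of
$\delta$ in \eqref{eq:hom-H} is empty. Otherwise, cover $Q(\mathbf0,R/2)$ by a
bounded number of cylinders $Q(\mathbf z_0,\varrho/2)$. On each of them, apply
Proposition~\ref{prop:profile} and Theorem~\ref{thm:cover}. Since $\sigma$ is
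a constant multiple of $\eps$, both estimates follow.
\end{proof}

\section{Microscopic doubling and estimates at all scales}\label{sec:micro}

We keep the notation of Section~\ref{sec:profile} and assume the hypotheses of
Theorem~\ref{thm:all}. In both cases there is $\kappa\in(0,1)$ such that, for
$\mathbf z=(x,t)$,
\begin{equation}\label{eq:three}
\|u(\cdot,t)\|_{L^2(B(x,1))}
\le C\|u(\cdot,t)\|_{L^2(B(x,1/2))}^\kappa
\|u\|_{L^\infty(Q^-(\mathbf z,4))}^{1-\kappa}.
\end{equation}
In case (i), this follows from spatial analyticity and \eqref{eq:remez}. In
case (ii), it is a consequence of \cite[Theorem~2(2)]{EFV}.

\begin{proposition}\label{prop:micro}
For every $\mathbf z=(x,t)\in Q(\mathbf0,R)$,
\[
0<\sup_{Q^-(\mathbf z,7)}|u|\le\exp(e^{CN})\,\|u(\cdot,t)\|_{L^2(B(x,1/2))}.
\]
\end{proposition}

\begin{proof}
We claim that, for some $\ell\le CN$,
\begin{equation}\label{eq:claim}
\sup_{B(x,\ell)}|u(\cdot,t)|\ge e^{-CN^2}X>0,\qquad
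X:=\sup_{B(x,\ell+7)\times(t-49,t]}|u|.
\end{equation}
If $R\le C_2N$, where $C_2$ is a large constant, take $\ell=2R$ and use
\eqref{eq:M}.

Suppose that $R>C_2N$. Let $d_1\ge d$ be a large constant multiple of $N$,
chosen before $C_2$. Put $\ell=d_1+n+1$, $M=M(t)$, and
\[
\mathfrak m=\sup\{|V(\zeta;y,t)|:|\zeta|\le d_1,\ |y-x|\le\sqrt n\}.
\]
The differences of order $j\le d_1$ that occur here are at most
$2^j\sup_{B(x,\ell)}|u(\cdot,t)|$. Estimating the other terms of $V$ by
\eqref{eq:term}, we get
\[
\mathfrak m\le C^{d_1}\sup_{B(x,\ell)}|u(\cdot,t)|+(Cd_1/R)^{d_1}M.
\]
On the other hand, \eqref{eq:V-lower} and Hadamard's inequality with radii
$d_1,\varrho/4,\varrho$ give $\mathfrak m\ge(d_1/R)^{CN}M$, with $C$
independent of $d_1$. The choice of $d_1$ and $C_2$ lets us absorb the last
term, so
\[
\sup_{B(x,\ell)}|u(\cdot,t)|\ge e^{-CN}\mathfrak m.
\]
If $R\le e^N$, then $\mathfrak m\ge e^{-CN^2}M\ge e^{-CN^2}X$, which proves
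\eqref{eq:claim}. If $R>e^N$, apply Proposition~\ref{prop:profile} with
$|x_0-x|\le\sqrt n$ and $\bar t=t$. By \eqref{eq:lip}, $\log|J_{2\rho_1}f|$ has
bounded derivatives in $x$ and $t$. Part (iii) and Cauchy's estimate give
\[
X\le e^{CN}|J_{2\rho_1}f(x,t)|\le e^{CN}|J_{2\rho_1}V(0;x,t)|\le e^{CN}\mathfrak m.
\]
This proves \eqref{eq:claim} in all cases.

By \eqref{eq:claim} and \eqref{eq:gradient}, there is $y_0\in B(x,\ell)$ with
$\|u(\cdot,t)\|_{L^2(B(y_0,1/2))}\ge e^{-CN^2}X$. Join $y_0$ to $x$ by at most
$CN$ points $y_j$ on a segment, with $|y_{j+1}-y_j|\le1/2$. The numbers
$X_j=\|u(\cdot,t)\|_{L^2(B(y_j,1/2))}/X$ satisfy $X_j\le CX_{j+1}^\kappa$ by
\eqref{eq:three}. Thus $X_j\ge\exp(-C\kappa^{-j}N^2)$, and the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{eq:hom-M}, the set $S(u)\cap Q(\mathbf0,R/2)$ is covered by at most
$CN^pR^n$ cylinders $Q(\mathbf z_i,1/8)$ with $\mathbf z_i\in Q(\mathbf0,R/2)$.
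Apply Proposition~\ref{prop:micro} at the points $\mathbf z_i+(0,s)$,
$|s|\le4$. It shows that each translate $v=u(\mathbf z_i+\cdot)$ satisfies
\eqref{eq:rough} with doubling index at most $e^{CN}$. We claim that
\[
\bigl|Q\bigl(S(v)\cap Q(\mathbf0,1/8),s\bigr)\bigr|\le C_*s^2\qquad(0<s\le1).
\]
In case (i), this is Theorem~\ref{thm:analytic}, with $C_*=\Theta_0^C$.

In case (ii), we use \cite[Theorem~1.4]{HKM}. For uniformly elliptic
coefficients that are Lipschitz in the parabolic metric, it states that
$|Q(S(v),s)\cap Q(\mathbf0,1/4)|\le C_*s^2$ for $s\le s_*$. The constants
depend only on the coefficient bounds and on an upper bound for
\[
\sup_{|t|\le2}\frac{\int_{B_5\times(-25,t)}v^2}{\int_{B_{1/2}}v^2(x,t)\dd x}.
\]
This ratio is at most $\exp(e^{CN})$, so the claim holds with
$C_*=C(\Theta_0)$.

Summing over $i$ and scaling back gives $|Q(E(u_\eps),r)|\le CN^pC_*r^2$ for
$r\le\eps$. The range $r\ge\eps$ is \eqref{eq:hom-M}. A bound on the volumes
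of these neighborhoods gives the same bound, up to a constant, on
$r^n\cN(E(u_\eps),r)$. Letting $r\to0$ proves the Hausdorff estimate.
\end{proof}

\end{document}
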